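# Skew hook formulas for cylindric diagrams and infinite d-complete posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the multivariate skew hook-length formula from Young diagrams to cylindric diagrams, where the sum over excited diagrams becomes an infinite series. This proves a conjecture of Suzuki and Toyosawa. The proof applies to coloured d-complete posets of any type, finite or infinite. We also prove a version for $P$-partitions with a Hall–Littlewood parameter.

## 1. Introduction

Let $S$ be a poset with $n$ elements, called cells, each with a colour $c(x)$. Attach a variable $z_i$ to each colour and put $z(B)=\sum_{x\in B}z_{c(x)}$ for finite sets $B$. Define

$$F(S)=\sum_{T}\ \prod_{k=1}^{n}\frac1{z(T^{-1}\{k,\dots,n\})},$$

where $T:S\to\{1,\dots,n\}$ runs over the linear extensions of $S$. When all $z_i=1$, the number $n!\,F(S)$ counts linear extensions.

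Let $\mu\subseteq\lambda$ be Young diagrams coloured by content, and let $H(x)$ be the hook of $x$ in $\lambda$. The main theorem of Panova and Petrov [PP], in its equivalent form (1.1) there, is

$$F(\lambda\setminus\mu)=\sum_{D\in\mathcal E_\lambda(\mu)}\ \prod_{x\in\lambda\setminus D}\frac1{z(H(x))},\tag{1}$$

where $\mathcal E_\lambda(\mu)$ is the set of excited diagrams.

### Previous results

At $z_i=1$, formula (1) is due to Naruse. Morales, Pak and Panova [MPP] gave $q$-analogues, and an elementary proof of (1) appears in [GKMK]. Naruse and Okada [NO] extended the formula, and its analogue for $P$-partitions, to all finite d-complete posets. Mihalcea, Naruse and Su [MNS] proved related identities for Bruhat intervals. In all these results the outer shape is finite.

Suzuki and Toyosawa [ST] proposed an infinite version. Fix $m,\ell\ge1$ and put $N=m+\ell$. The cylinder $\mathbb Z^2/\mathbb Z(m,-\ell)$ inherits the componentwise order of $\mathbb Z^2$. Colour $(a,b)$ by $b-a \bmod N$.

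A *cylindric diagram* $\lambda$ is a nonempty proper order ideal of the cylinder. Let $\hat\lambda\subset\mathbb Z^2$ be its preimage. The hook $H(x)$ consists of a lift $(a,b)$ of $x$ and all cells $(a+k,b)$, $(a,b+k)$ of $\hat\lambda$ with $k>0$. An excited move on $D\subseteq\lambda$ replaces $x\in D$ by $x+(1,1)$, provided that $x+(1,0)$, $x+(0,1)$ and $x+(1,1)$ lie in $\lambda\setminus D$. The set $\mathcal E_\lambda(\mu)$ of diagrams reachable from $\mu$ by finitely many moves can be infinite.

Conjecture 5.5 of [ST] states that (1) holds for cylindric diagrams at $z_i=1$. It is proved there for $m=1$ and for one family of hook shapes, and checked for $n\le4$. To my knowledge the general case has remained open.

### New results

**Theorem A.** *Formula (1) holds for all cylindric diagrams $\mu\subseteq\lambda$ and all $z_0,\dots,z_{N-1}>0$. In particular, the Suzuki–Toyosawa conjecture is true: if $n=|\lambda\setminus\mu|$, the number of standard tableaux of cylindric shape $\lambda/\mu$ is*

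$$n!\sum_{D\in\mathcal E_\lambda(\mu)}\ \prod_{x\in\lambda\setminus D}\frac1{|H(x)|}.$$

We prove two further theorems.

* **Theorem B** (Section 2) extends (1) to all d-complete heaps, finite or infinite. It contains (1), its extension in [NO], and Theorem A. It also covers infinite heaps of the other affine types.
* **Theorem C** (Section 5) is a formula for $P$-partitions with a parameter $t$. At $t=0$ it extends the $P$-partition formula of Naruse and Okada to infinite heaps, where a correction from an imaginary root appears. For general $t$ it applies to cylindric diagrams and to all simply laced heaps over trees. It therefore goes beyond [NO] even for finite d-complete posets.

The proofs are self-contained, but several ideas have precedents. Removing one corner at a time is the mechanism of Billey's formula [Bi] and of the Yang–Baxter argument in [PP]. The operators in Lemma 4 reflect the Whittaker vector viewpoint of [FSTV]. Cylindric hooks are identified with roots in [NST].

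In type A, Theorem C is a form of the correspondence between Hall–Littlewood processes and the stochastic six-vertex model, found in [BBW] for the plane and in [HW] for a cylinder. See [BBCW] for a half-space analogue. The novelty claimed for Theorem C is its extension to general heaps.

## 2. Heaps and the general formula

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $I$ finite. Thus $a_{ii}=2$, the other entries are nonpositive integers, and $a_{ij}=0$ if and only if $a_{ji}=0$. Colours $i,j$ are *adjacent* if $a_{ij}<0$. For $\gamma=\sum_j\gamma_jz_j$ put

$$\langle i,\gamma\rangle=\sum_j a_{ij}\gamma_j,\qquad s_i\gamma=\gamma-\langle i,\gamma\rangle z_i .$$

The involutions $s_i$ act on rational functions by substitution. We write $[\,\cdot\,]$ for the indicator of a condition, and $\nu\pm x$ for adding or removing a cell.

A **d-complete heap** is a poset $P$ with a colouring $c:P\to I$ such that:

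* **(H0)** Each cell has finitely many cells above it.
* **(H1)** Cells of equal or adjacent colours are comparable. If one cell covers another, their colours are adjacent.
* **(H2)** If $x<x'$ are consecutive cells of colour $i$, then $\sum_{x<y<x'}|a_{i,c(y)}|=2$.
* **(H3)** If $x$ is the least cell of colour $i$, then $\sum_{y<x}|a_{i,c(y)}|\le1$.

Up to order duality, these are Strayer's coloured d-complete posets that satisfy (H0). The finite ones are Stembridge's dominant minuscule heaps, which include Proctor's d-complete posets. The connected infinite ones are ideals of Green's full heaps [St]. We do not use this classification.

An order ideal of $P$ is again a d-complete heap. Let $J(P)$ be the set of order ideals with finite complement. Each colour class is a chain, so $\nu\in J(P)$ is determined by $z(P\setminus\nu)$. In particular, only finitely many $\nu$ have a complement of any given size.

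**Hooks.** By (H0) and (H1), we can list all cells as $p_1,p_2,\dots$ so that every $P_k=P\setminus\{p_1,\dots,p_k\}$ is an ideal. Fix such a list and put

$$i_k=c(p_k),\qquad w_k=s_{i_1}\cdots s_{i_k},\qquad h(p_k)=h_P(p_k)=w_{k-1}z_{i_k}.$$

If two cells are incomparable, their reflections commute and each fixes the other's variable. In the definition of $h(x)$, the reflections of cells not above $x$ can therefore be moved to the right and dropped. The order in which the remaining cells were listed does not matter. Hence $h$ is independent of the list, and $h_P(x)=w_kh_{P_k}(x)$ for $x\in P_k$.

**Excited diagrams.** Let $x<x'$ be consecutive cells of colour $i$, with $x\in D$ and $x'\notin D$. An *excited move* replaces $x$ by $x'$, provided that no cell of $D$ between them has colour adjacent to $i$. Let $\mathcal E_P(\mu)$ be the set of diagrams reachable from $\mu$ by finitely many moves. For finite $P$, these hooks and diagrams are those of [NO].

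**Theorem B.** *Let $P$ be a d-complete heap and $\mu\in J(P)$. For all positive values of the $z_i$, every $h(x)$ is positive and*

$$F(P\setminus\mu)=\sum_{D\in\mathcal E_P(\mu)}\ \prod_{x\in P\setminus D}\frac1{h(x)} .$$

*In particular, the series converges to a rational function.*

For an example outside type A, colour the strip $0\le b-a\le2$ in $\mathbb Z^2$ by $b-a$. Take $a_{01}=a_{21}=-2$, $a_{10}=a_{12}=-1$ and $a_{02}=a_{20}=0$. Let $P$ be the ideal generated by $(0,1)$, and let $P\setminus\mu$ be its top three cells. At $z_i=1$ the theorem reads

$$\frac13=\frac14+\sum_{k\ge2}\frac1{6k-5}\Big(\frac1{3k-4}+\frac1{3k-1}\Big)^2 .$$

Theorem A follows from Theorem B and the next lemma.

**Lemma 1.** *A cylindric diagram $\lambda$ is a d-complete heap for $I=\mathbb Z/N$ and $a_{ij}=2[i=j]-[i=j+1]-[i=j-1]$. The two definitions of excited moves agree, and $h(x)=z(H(x))$.*

*Proof.* The function $\ell a+mb$ on the cylinder is strictly increasing and has finite fibres. Also, $x<y$ whenever its value at $y$ exceeds its value at $x$ by at least $\ell m$. It is therefore bounded above on $\lambda$, which gives (H0).

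Each diagonal of $\mathbb Z^2$ maps bijectively onto a colour class of the cylinder. Two neighbouring diagonals form a zigzag chain, and covers are unit steps. This gives (H1).

The cells of adjacent colour between $x$ and $x+(1,1)$ are $x+(1,0)$ and $x+(0,1)$. They coincide when $N=2$, in which case $a_{01}=a_{10}=-2$. This gives (H2) and identifies the moves. Condition (H3) is vacuous.

The hook $H(x)$ has one cell on each diagonal in some interval $u,\dots,v$. Hence $\gamma=z(H(x))$ satisfies

$$\langle i,\gamma\rangle=[u\equiv i]+[v\equiv i]-[u-1\equiv i]-[v+1\equiv i].$$

If $x$ is maximal, then $\gamma=z_{c(x)}=h(x)$. Otherwise, choose a maximal cell $p>x$ and let $i=c(p)$. Every diagonal $d\equiv i$ contains a lift $\tilde p$ of $p$. A cell of $\hat\lambda$ other than $\tilde p$ on diagonal $d$ or $d-1$ has its right neighbour $\le\tilde p$, so it does not end a row. Likewise, no cell other than $\tilde p$ on diagonal $d$ or $d+1$ ends a column.

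Thus the last two indicators vanish, and $\langle i,\gamma\rangle$ counts the lifts of $p$ in $H(x)$. So $s_i\gamma$ is the weight of the hook of $x$ in $\lambda-p$. Induction on the number of cells above $x$ gives $\gamma=h(x)$. ∎

The same computation of hooks applies to ordinary Young diagrams, so Theorem B contains (1).

## 3. Toggles

Let $p$ be a maximal cell of $P$, of colour $i$, and put $P'=P-p$. Then $J(P')=\{\nu\in J(P):p\notin\nu\}$.

A cell is *addable* to $\nu$ if it is minimal in $P\setminus\nu$, and *removable* if it is maximal in $\nu$. A *neighbour* is a cell $y$ of colour adjacent to $i$, counted with multiplicity $|a_{i,c(y)}|$.

**Lemma 2.** *No $\nu\in J(P)$ has both an addable and a removable $i$-cell. Put $\varepsilon(\nu)=1$ if it has an addable one, $\varepsilon(\nu)=-1$ if it has a removable one, and $\varepsilon(\nu)=0$ otherwise. Then*

$$\langle i,z(P\setminus\nu)\rangle=1+\varepsilon(\nu).\tag{2}$$

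*Proof.* All $i$-cells and neighbours are $\le p$. If $p\in\nu$, then $p$ is removable, no $i$-cell is addable, and both sides vanish.

Otherwise, let $p=x_1>x_2>\cdots$ be the $i$-cells, of which $x_1,\dots,x_k$ lie outside $\nu$. Let $r$ count the neighbours below $x_k$ and outside $\nu$. By (H2), the left side of (2) is $2k-2(k-1)-r=2-r$.

If $x_{k+1}$ exists, these $r$ neighbours lie above it, so $r\le2$. If it does not exist, then $r\le1$ by (H3). Covers have adjacent colours. Hence $x_k$ is addable exactly when $r=0$, and $x_{k+1}$ exists and is removable exactly when $r=2$. No other $i$-cell can be addable or removable. So $r=1-\varepsilon(\nu)$. ∎

Let $\tau$ be the involution of $J(P)$ that adds or removes this $i$-cell, and fixes $\nu$ if $\varepsilon(\nu)=0$. Then $z(P\setminus\tau\nu)=z(P\setminus\nu)-\varepsilon(\nu)z_i$. Since $s_iz_i=-z_i$, equation (2) gives

$$s_i\,z(P'\setminus\nu)=z(P\setminus\tau\nu)\qquad(\nu\in J(P')).\tag{3}$$

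Write $\varepsilon_k,\tau_k$ for these maps for the heap $P_{k-1}$ and its maximal cell $p_k$. Define injections $\theta_k:J(P_k)\to J(P)$ by $\theta_0=\mathrm{id}$ and $\theta_k\nu=\theta_{k-1}\tau_k\nu$. Their images decrease with $k$, and $\theta_kP_k=P$. By (3),

$$w_k\,z(P_k\setminus\nu)=z(P\setminus\theta_k\nu).\tag{4}$$

For $\nu\ne P_k$, the right side is a nonempty sum of variables.

**Lemma 3.** *Each $h(p_k)$ is a nonempty sum of variables. If $P$ is infinite, the number of summands tends to infinity with $k$.*

*Proof.* By (4), $h(p_k)=z(P\setminus\eta_k)$, where $\eta_k=\theta_{k-1}P_k\neq P$. The ideal $\eta_k$ lies in the image of $\theta_{k-1}$. It does not lie in the image of $\theta_k$, because $\tau_kP_k=P_{k-1}\notin J(P_k)$. So the $\eta_k$ are distinct, and the sizes of their complements tend to infinity. ∎

## 4. Proof of Theorem B

Keep $p,i,P'$ as above. Write $F_P(\nu)=F(P\setminus\nu)$, and set $F_{P'}(\nu)=0$ if $p\in\nu$.

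**Lemma 4.** *For $\nu\in J(P)$,*

$$F_P(\nu)=\frac{s_iF_{P'}(\nu)}{z_i}+[\varepsilon(\nu)=-1]\;s_iF_{P'}(\tau\nu).$$

*Proof.* For functions $f$ on $J(P)$, define

$$Uf(\nu)=\sum_{y\text{ addable}}f(\nu+y),\qquad Lf(\nu)=[\varepsilon(\nu)=-1]\,f(\tau\nu).$$

We claim that $UL-LU$ is multiplication by $\varepsilon$. Consider adding a cell $y$ of colour other than $i$ and removing an $i$-cell $x$. In either order, this is possible exactly when $y$ is addable to $\nu$, $x$ is removable from $\nu$, and $x\not<y$. These terms cancel. The terms that add an $i$-cell contribute $[\varepsilon=1]f$ to $ULf$ and $[\varepsilon=-1]f$ to $LUf$. This proves the claim.

Put $d(\nu)=z(P\setminus\nu)$. Sorting linear extensions by their first cell shows that $F_P$ is the unique solution of $Uf=df$ with $f(P)=1$.

Let $g=s_iF_{P'}$. The same recursion for $P'$, together with (3), gives

$$Ug=(d\circ\tau)\,g=(d-\varepsilon z_i)\,g.$$

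This also holds at ideals containing $p$, where both sides vanish. Consequently $LUg=d\,Lg$. For $f=g/z_i+Lg$ we obtain

$$Uf=\frac{(d-\varepsilon z_i)g}{z_i}+d\,Lg+\varepsilon g=df .$$

Finally, $f(P)=g(P')=1$. Hence $f=F_P$. ∎

**Lemma 5.** *The diagrams in $\mathcal E_P(\nu)$ that avoid $p$ form $\mathcal E_{P'}(\nu)$, read as empty if $p\in\nu$. Diagrams containing $p$ exist only if $\varepsilon(\nu)=-1$. In that case they are exactly the sets $D'+p$ with $D'\in\mathcal E_{P'}(\tau\nu)$.*

*Proof.* A cell that reaches $p$ never moves again. This gives the first statement.

Follow the individual cells of $\nu$ through a sequence of moves. Each move preserves the relative order of cells of equal or adjacent colours. Suppose that $x\in\nu$ ends at $p$. Then $x$ was above all neighbours in $\nu$, so it is removable and $\tau\nu=\nu-x$. Omitting this cell and its moves leaves a legal sequence of moves in $P'$ starting from $\nu-x$.

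Conversely, a removable $i$-cell $x$ has no cell of $\nu$ above it, so it can be moved step by step to $p$. There it obstructs no move in $P'$. ∎

*Proof of Theorem B.* Fix positive values of the $z_i$, with minimum $a$. For $\nu\in J(P_k)$ put

$$F_k(\nu)=w_kF_{P_k}(\nu),\qquad G_k(\nu)=\sum_{D\in\mathcal E_{P_k}(\nu)}\ \prod_{x\in P_k\setminus D}\frac1{h_P(x)}\in[0,\infty].$$

Set both equal to $0$ if $\nu\not\subseteq P_k$. By (4), every linear factor in the denominators of $F_k(\nu)$ is at least $a$. By Lemmas 4 and 5, both $V=F$ and $V=G$ satisfy

$$V_{k-1}(\nu)=\frac{V_k(\nu)}{h(p_k)}+[\varepsilon_k(\nu)=-1]\,V_k(\tau_k\nu)\qquad(\nu\in J(P_{k-1})).\tag{5}$$

We prove $F_k(\nu)=G_k(\nu)$ for all $k$ at once, by induction on $n=|P_k\setminus\nu|$. For $n=0$ both sides equal $1$.

Let $n\ge1$. Put $\nu_k=\nu$, and define $\nu_j=\tau_j\nu_{j-1}$ for $j>k$ as long as $\varepsilon_j(\nu_{j-1})=-1$. Then $|P_j\setminus\nu_j|=n$, and (5) gives

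$$V_k(\nu)=\sum_{j=k+1}^{M}\frac{V_j(\nu_{j-1})}{h(p_j)}+V_M(\nu_M).\tag{6}$$

In each summand, either $\nu_{j-1}\not\subseteq P_j$ or $|P_j\setminus\nu_{j-1}|=n-1$. So the summands for $F$ and $G$ agree by induction. If $\varepsilon_M(\nu_{M-1})\ne-1$ for some $M$, then (6) holds without its last term, and we are done.

Otherwise $P$ is infinite and (6) holds for every $M$. For $V=G$, Lemma 5 shows that the $j$-th summand is the total weight of the diagrams whose first missing cell among $p_{k+1},p_{k+2},\dots$ is $p_j$. Every diagram misses some cell, since $n\ge1$. Therefore

$$G_k(\nu)=\sum_{j>k}\frac{G_j(\nu_{j-1})}{h(p_j)} .$$

It remains to show that $F_M(\nu_M)\to0$. The last cell $x$ of a linear extension of $P_M\setminus\nu_M$ is maximal in $P_M$. Its factor in the denominator is thus $w_Mz_{c(x)}=h_P(x)$. By Lemma 3,

$$0\le F_M(\nu_M)\le\frac{n!}{a^{\,n-1}\min_{j>M}h(p_j)}\longrightarrow0 .$$

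This completes the induction. The case $k=0$ is Theorem B, and Theorem A follows by Lemma 1. ∎

## 5. A Hall–Littlewood version

From now on, assume that every colour occurs in $P$. If $P$ is infinite, assume also that the adjacency graph on $I$ is connected. This loses nothing, since the generating function below factors over components.

### Weights

For $S=\nu\setminus\mu$ with $\mu\subseteq\nu$ in $J(P)$, we define a weight $\Psi(S)$ in each of three settings.

**(i)** $P$ is arbitrary, $t=0$, and $\Psi(S)=1$.

**(ii)** $P$ is a cylindric diagram and $t$ is a variable. Let $n_i$ count the $i$-cells of $S$, and write $(t)_n=(1-t)\cdots(1-t^n)$. Put

$$\Psi(S)=\prod_{i\in\mathbb Z/N}\frac{(t)_{n_i}}{(t)_{\min(n_i,n_{i+1})}} .$$

For $y=x+(k,k)$ with $k\ge0$, put $e(x,y)=k$.

**(iii)** All off-diagonal $a_{ij}$ lie in $\{0,-1\}$, the adjacency graph is a forest, and $t$ is a variable. This includes all of Proctor's d-complete posets and the infinite heaps of affine types D and E. By Lemma 6 below, $P$ has a rank function. For $x\le y$, let $e(x,y)$ be half the difference of their ranks. Put

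$$\Psi(S)=(1-t)^{|S|}\ \frac{\prod_{c(x)=c(y)}(1-t^{e(x,y)})(1-t^{e(x,y)+1})}{\prod_{c(x),c(y)\text{ adjacent}}(1-t^{e(x,y)+1/2})},$$

where both products run over pairs $x<y$ in $S$. The exponents are integers because a forest is bipartite. This weight is modelled on Okada's [Ok].

**Lemma 6.** *In setting (iii), the two neighbours between consecutive $i$-cells $x<x'$ can be named $y,y'$ so that $y$ covers $x$ and $x'$ covers $y'$. Moreover, $P$ has a rank function.*

*Proof.* A saturated chain from $x$ to $x'$ begins and ends with a step involving one of these two neighbours. If the neighbours are comparable, the lower one therefore covers $x$ and the upper one is covered by $x'$. If they are incomparable, both cover $x$ and both are covered by $x'$.

Assign ranks to $p_1,p_2,\dots$ in turn. We need the upper covers of $p_k$ to have equal ranks. If the colour $i_k$ has occurred before, this follows from the previous paragraph. If it has not, these covers have distinct colours adjacent to $i_k$. Since the graph is a forest, they lie in different components of $\{p_1,\dots,p_{k-1}\}$, and we shift the ranks on those components to make them agree. Such shifts are needed at most $|I|$ times, so the ranks stabilize. ∎

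Write $X^\gamma=\prod_iX_i^{\gamma_i}$ for $\gamma=\sum\gamma_iz_i$, and let $s_iX^\gamma=X^{s_i\gamma}$. Our generating function is

$$Z_P(\mu)=\sum_{\pi}\ \prod_{v\ge1}\Psi(\pi^{-1}(v))\prod_{x\in P\setminus\mu}X_{c(x)}^{\pi(x)},$$

where $\pi$ runs over the weakly order-preserving maps $P\setminus\mu\to\{1,2,\dots\}$.

### Null ideals

Suppose that $P$ is infinite. Call $\kappa\in J(P_k)$ *null in $P_k$* if every $s_i$ fixes $z(P_k\setminus\kappa)$. By (4), this holds exactly when $\theta_k\kappa$ is null in $P$, and the two complements then have the same weight.

**Lemma 7.**

1. *Every colour occurs infinitely often.*
2. *An ideal is null in $P$ if and only if it lies in the image of every $\theta_k$.*
3. *There is a colour-preserving isomorphism $\sigma$ from $P$ onto a proper ideal, such that the null ideals are exactly the $\sigma^jP$ for $j\ge0$. With $\delta=z(P\setminus\sigma P)$, we have $z(P\setminus\sigma^jP)=j\delta$.*

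*Proof.* (1) Otherwise, connectedness gives adjacent colours $i,j$ with infinitely many $i$-cells and finitely many $j$-cells. By (H0) and (H1), the least $j$-cell has infinitely many $i$-cells below it. This contradicts (H3).

(2) Let $\kappa_0$ be null. By (2), each $\tau_k$ in turn removes a cell, and $\kappa_k=\tau_k\kappa_{k-1}$ is null in $P_k$. Thus $\kappa_0=\theta_k\kappa_k$ for all $k$.

Conversely, suppose that $\kappa_0=\theta_k\kappa_k$ for all $k$, and put $\gamma_k=z(P_k\setminus\kappa_k)$. Then $\kappa_k=\tau_k\kappa_{k-1}$, and

$$\gamma_k=s_{i_k}\gamma_{k-1}=\gamma_{k-1}-(1+\varepsilon_k(\kappa_{k-1}))z_{i_k}.$$

The coefficients are nonnegative and nonincreasing, so $\gamma_k$ is eventually a constant $\gamma$. By part 1, every $s_i$ fixes $\gamma$. Hence $\gamma_0=w_k\gamma=\gamma$ for large $k$, and $\kappa_0$ is null.

(3) By (2), $\langle i_k,z(P_{k-1}\setminus P_M)\rangle\in\{0,1,2\}$ for $M\ge k$. So, for each $i$, the integers $\langle i,z(P\setminus P_M)\rangle$ are bounded in $M$. By the pigeonhole principle, some $P_M$ is null in some $P_k$ with $k<M$. Then $\theta_kP_M$ is a proper null ideal of $P$.

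Any two nonzero nonnegative vectors fixed by all $s_i$ are proportional. To see this, subtract the largest multiple of one from the other that leaves a nonnegative vector. The result is fixed and has a zero coordinate, which forces all adjacent coordinates to vanish. By connectedness it is zero. Hence the null ideals form a chain.

Let $\kappa_0$ be the largest proper null ideal. With $\kappa_k$ as in part 2, let $\sigma(p_k)$ be the cell of $\kappa_{k-1}\setminus\kappa_k$. It has colour $i_k$, and by part 1 these cells exhaust $\kappa_0$. By (H1), the order of a heap is determined by the colour sequence of such a list. So $\sigma:P\to\kappa_0$ is an isomorphism. The proper null ideals of $P$ are exactly the null ideals of $\kappa_0$, and induction on the size of the complement finishes the proof. ∎

Put $\psi_a=\Psi(P\setminus\sigma^aP)$ and

$$Y_j=\sum_{j=j_0\ge j_1\ge\cdots}X^{(j_0+j_1+\cdots)\delta}\prod_{v\ge1}\psi_{j_{v-1}-j_v},$$

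summed over integer sequences that are eventually zero. In settings (i) and (ii), all $\psi_a$ equal $1$, so

$$Y_j=\frac{X^{j\delta}}{(1-X^{\delta})(1-X^{2\delta})\cdots(1-X^{j\delta})}.\tag{7}$$

On the cylinder, $\sigma$ is translation by $(-1,-1)$ and $\delta=z_0+\dots+z_{N-1}$.

### The formula

A *walk from $\mu$* is a sequence $\mu=\mu_0,\mu_1,\dots$, with one step for each $p_k$, such that $\mu_k\in J(P_k)$ and $\mu_k\in\{\mu_{k-1},\tau_k\mu_{k-1}\}$. With $u=X^{h(p_k)}$, step $k$ has the following weight.

| Step | Weight |
|---|---|
| remove a cell | $1$ |
| add a cell | $t$ |
| stay, with $\varepsilon_k(\mu_{k-1})=-1$ | $(1-t)/(1-u)$ |
| stay, with $\varepsilon_k(\mu_{k-1})=0$ | $(1-tu)/(1-u)$ |
| stay, with $\varepsilon_k(\mu_{k-1})=1$ | $(1-t)u/(1-u)$ |

A removal preserves $z(P_k\setminus\mu_k)$, and every other step decreases it. So a walk $\omega$ has at most $|P\setminus\mu|$ steps that are not removals. Its weight $\operatorname{wt}(\omega)$, the product of the step weights, is therefore a finite product.

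If $P$ is infinite, then (2) and Lemma 7 show that $z(P_k\setminus\mu_k)$ is eventually $j\delta$ for some $j\ge0$. Call this the *index* $j(\omega)$. If $P$ is finite, put $j(\omega)=0$ and $Y_0=1$.

**Theorem C.** *In each of the settings (i)–(iii), for every $\mu\in J(P)$,*

$$Z_P(\mu)=\sum_{\omega\text{ a walk from }\mu}Y_{j(\omega)}\operatorname{wt}(\omega)$$

*as formal power series in the $X_i$.*

## 6. Proof of Theorem C

Let $p,i,P',\varepsilon,\tau$ be as in Section 3. Put $K(\mu,\nu)=\Psi(\nu\setminus\mu)$ if $\mu\subseteq\nu$, and $K(\mu,\nu)=0$ otherwise. The following relations have the form of Deodhar's recursion for parabolic $R$-polynomials [De].

**Lemma 8.**

* (a) *If $\varepsilon(\mu)=0$ and $\varepsilon(\nu)=1$, then $K(\mu,\tau\nu)=K(\mu,\nu)$.*
* (b) *If $\varepsilon(\mu)=1$ and $\varepsilon(\nu)=0$, then $K(\tau\mu,\nu)=K(\mu,\nu)$.*
* (c) *If $\varepsilon(\mu)=\varepsilon(\nu)=1$, then $K(\tau\mu,\tau\nu)=K(\mu,\nu)$ and*
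$$K(\mu,\tau\nu)=(1-t)K(\mu,\nu)+tK(\tau\mu,\nu).$$

*Proof.* In all three cases $\mu$ has no removable $i$-cell, so $\mu\subseteq\tau\nu$ implies $\mu\subseteq\nu$. Thus all terms vanish unless $\mu\subseteq\nu$, which we now assume. An addable $i$-cell of $\mu$ then either belongs to $\nu$ or is addable to $\nu$. This proves the lemma in setting (i).

For the other settings, take $\alpha\subseteq\beta$ in $J(P)$ and put $S=\beta\setminus\alpha$. We claim that if $y$ is an addable $i$-cell of $\beta$, then

$$\frac{\Psi(S+y)}{\Psi(S)}=\begin{cases}1-t^{e(x,y)+1}&\text{if $\alpha$ has an addable $i$-cell $x$,}\\ 1&\text{if }\varepsilon(\alpha)=0,\\ (1-t^{e(x,y)})^{-1}&\text{if $\alpha$ has a removable $i$-cell $x$.}\end{cases}\tag{8}$$

Let $y=y_0>\dots>y_b$ be the $i$-cells of $S+y$. By the proof of Lemma 2, $S$ has $r=1-\varepsilon(\alpha)$ neighbours below $y_b$.

In setting (ii), exactly $r$ of the two numbers $n_{i-1},n_{i+1}$ equal $b+1$, and the others equal $b$. The ratio is therefore $(1-t^{b+1})^{1-r}$, which is (8).

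In setting (iii), put $e_j=e(y_j,y)$. The cell $y$ itself contributes $1-t$ to the ratio. For $j\ge1$, Lemma 6 shows that $y_j$ and the two neighbours between $y_j$ and $y_{j-1}$ together contribute

$$\frac{(1-t^{e_j})(1-t^{e_j+1})}{(1-t^{e_{j-1}+1})(1-t^{e_j})}.$$

The product telescopes to $1-t^{e_b+1}$. If $r=0$, then $x=y_b$ and there are no further factors. If $r=1$, the remaining neighbour is covered by $y_b$ and cancels this factor. If $r=2$, the two remaining neighbours divide it by $(1-t^{e_b+1})(1-t^{e(x,y)})$. This proves (8).

The same computation, read upwards from a removable $i$-cell $x$ of $\alpha$, gives

$$\frac{\Psi(S+x)}{\Psi(S)}=\begin{cases}1&\text{if }\varepsilon(\beta)=0,\\ (1-t^{e(x,y)})^{-1}&\text{if $\beta$ has an addable $i$-cell $y$.}\end{cases}\tag{9}$$

Indeed, in these cases the highest $i$-cell of $\beta$ is not $p$. So (H2) applies above it, and $\beta$ contains $1+\varepsilon(\beta)$ neighbours above it.

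Parts (a) and (b) follow from (8) and (9). For (c), write $\tau\mu=\mu+x$ and $\tau\nu=\nu+y$.

If $x=y$, then $\tau\nu\setminus\tau\mu=\nu\setminus\mu$ and $K(\tau\mu,\nu)=0$. Also $K(\mu,\tau\nu)=(1-t)K(\mu,\nu)$ by (8), as required.

If $x\ne y$, then $x\in\nu$. With $e=e(x,y)$, equations (8) and (9) give

$$K(\tau\mu,\tau\nu)=\frac{K(\tau\mu,\nu)}{1-t^e}=K(\mu,\nu),\qquad K(\mu,\tau\nu)=(1-t^{e+1})K(\mu,\nu).$$

Now use $1-t^{e+1}=(1-t)+t(1-t^e)$. ∎

Split $J(P)$ into orbits of $\tau$, ordering each two-element orbit with the smaller ideal first. Define block diagonal matrices $T,T'$ that equal $1$ on fixed points and are given on two-element orbits by

$$T=\begin{pmatrix}0&t\\1&1-t\end{pmatrix},\qquad T'=\begin{pmatrix}1-t&t\\1&0\end{pmatrix}.$$

Put $\rho=(1-t)X_i/(1-X_i)$. The entries of $T+\rho$ are the step weights with $u=X_i$.

**Lemma 9.** *Extend $Z_{P'}$ by zero to $J(P)$. Then $Z_P=(T+\rho)\,s_iZ_{P'}$ as vectors of rational functions.*

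*Proof.* All matrices below have finitely many nonzero entries in each row. Let $\Delta$ and $\Delta'$ be diagonal, with entries $X^{z(P\setminus\nu)}$ and $X^{z(P\setminus\tau\nu)}$ respectively.

Subtracting $1$ from every value of $\pi$ gives $Z_P=\Delta KZ_P$. Together with $Z_P(P)=1$, this triangular system determines $Z_P$ and shows that it is rational. By (3), the vector $g=s_iZ_{P'}$ satisfies $g=\Delta'Kg$.

By Lemma 8, the $1\times2$ and $2\times1$ blocks of $K$ have equal entries. Its $2\times2$ blocks have the form

$$\begin{pmatrix}a&(1-t)a+tb\\ b&a\end{pmatrix}.$$

Multiplying out gives $KT=T'K$.

On a two-element orbit, $\Delta$ and $\Delta'$ are a common monomial times $\operatorname{diag}(X_i,1)$ and $\operatorname{diag}(1,X_i)$. Since $X_i(1-t+\rho)=\rho$, we get $\Delta(T'+\rho)=(T+\rho)\Delta'$. Thus $f=(T+\rho)g$ satisfies

$$\Delta Kf=\Delta(T'+\rho)Kg=(T+\rho)\Delta'Kg=f .$$

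Also $f(P)=g(P')=1$. Hence $f=Z_P$. ∎

*Proof of Theorem C.* Put $Z_k=w_kZ_{P_k}$. Iterating Lemma 9 gives

$$Z_P(\mu)=\sum_{(\mu_0,\dots,\mu_k)}\operatorname{wt}(\mu_0,\dots,\mu_k)\,Z_k(\mu_k),\tag{10}$$

summed over all legal sequences of $k$ steps from $\mu$. For finite $P$, taking $k=|P|$ proves the theorem.

Let $P$ be infinite. By (4), $Z_k(P_k)=1$ and

$$Z_k(\nu)=X^{z(P\setminus\theta_k\nu)}\sum_{\nu'\in J(P_k)}K(\nu,\nu')Z_k(\nu').$$

The monomial has positive degree unless $\nu=P_k$. Hence $Z_k(\nu)$ is the power series

$$Z_k(\nu)=\sum_{\nu=\nu_0\subseteq\nu_1\subseteq\cdots}\ \prod_{v\ge0}X^{z(P\setminus\theta_k\nu_v)}K(\nu_v,\nu_{v+1}),$$

summed over chains in $J(P_k)$ that eventually equal $P_k$.

Fix a degree $M$. Only finitely many ideals of $P$ have a complement of size at most $M$. By Lemma 7(2), for large $k$ those that lie in the image of $\theta_k$ are exactly the null ones. Moreover, $\theta_k$ preserves $K$ on pairs of null ideals, by the first identity in Lemma 8(c). Since $\sigma$ preserves $\Psi$, we obtain, modulo terms of degree greater than $M$,

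$$Z_k(\nu)\equiv\begin{cases}Y_j&\text{if }z(P_k\setminus\nu)=j\delta,\\0&\text{if $\nu$ is not null in $P_k$.}\end{cases}\tag{11}$$

A sequence of $k$ steps ends in a null ideal exactly when it can be continued forever by removals. So (10) is congruent to the sum of $Y_{j(\omega)}\operatorname{wt}(\omega)$ over the finitely many walks whose steps after the $k$-th are all removals.

Finally, consider any other walk. Its last step that is not a removal has some number $l>k$. Then $\mu_l$ is null in $P_l$, so $\varepsilon_l(\mu_l)=1$ by (2). This step cannot be an addition, so it is a stay with $\varepsilon_l=1$. Its weight is divisible by $X^{h(p_l)}$, which has degree greater than $M$ when $k$ is large, by Lemma 3. Thus the sum over all walks converges formally and equals $Z_P(\mu)$. ∎

## 7. Two consequences

At $t=0$, Theorem C can be written in terms of excited diagrams. Let $C(D)$ be the set of $x\in P\setminus D$ such that

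$$\big\langle c(x),\,z(\{y\in P\setminus D:y<x\})\big\rangle=0.$$

**Corollary D.** *With $Y_j$ as in (7),*

$$\sum_{\pi}\prod_{x\in P\setminus\mu}X_{c(x)}^{\pi(x)}=\sum_{j\ge0:\ \mu\subseteq\sigma^jP}Y_j\sum_{D\in\mathcal E_P(\sigma^{-j}\mu)}\frac{\prod_{x\in C(D)}X^{h(x)}}{\prod_{x\in P\setminus D}(1-X^{h(x)})},$$

*where $\pi$ runs over the weakly order-preserving maps $P\setminus\mu\to\{1,2,\dots\}$. For finite $P$, only $j=0$ occurs.*

*Proof.* At $t=0$, only walks without additions contribute. By Lemma 5, those of index $0$ correspond bijectively to $\mathcal E_P(\mu)$, through $D=\{p_k:\text{step $k$ is a removal}\}$. We have $z(P_{k-1}\setminus\mu_{k-1})=z(P_{k-1}\setminus D)$. So, by (2), a stay at $p_k$ has $\varepsilon_k=1$ exactly when $p_k\in C(D)$.

The map $\sigma$ moves each $i$-cell down its colour class by $\delta_i$ places. A walk of index $j$ has $z(P_k\setminus\mu_k)\ge j\delta$ coefficientwise, that is, $\mu_k\subseteq\sigma^jP_k$. Applying $\sigma^{-j}$ gives a bijection onto the walks of index $0$ from $\sigma^{-j}\mu$. It preserves weights by (2). ∎

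For finite $P$, this is the generating function evaluated in [NO], with all values of $\pi$ shifted by one and a different statistic in the numerator.

**Corollary E.** *In each of the settings (i)–(iii),*

$$\sum_{\mu\in J(P)}Z_P(\mu)=\Big(\sum_{j}Y_j\Big)\prod_{x\in P}\frac{1-tX^{h(x)}}{1-X^{h(x)}},$$

*where the first factor is $1$ for finite $P$.*

*Proof.* Every column of $T+\rho$ sums to $(1-tX_i)/(1-X_i)$. Sum (10) over $\mu$. Then take $k=|P|$ if $P$ is finite, and use (11) if it is infinite. ∎

On the cylinder this recovers Borodin's product formula for cylindric partitions [Bo] and its Hall–Littlewood version [CSV].
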